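\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\HH}{\mathbb{H}}
\newcommand*{\uu}{\mathfrak{u}}
\newcommand*{\mm}{\mathfrak{m}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{Dimension-free concentration does not pass to matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

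\begin{document}

\begin{abstract}
Under a Poincar\'e inequality, a Lipschitz function with values in $d\times d$ matrices deviates from its mean by at most a multiple of $\log d$. Under positive curvature the bound improves to $\sqrt{\log d}$. We show that the scalar inequalities which describe concentration between the exponential and the Gaussian regime give no intermediate rate. We construct metrics on unitary groups which satisfy all the Lata{\l}a--Oleszkiewicz inequalities with parameter $r<2$, uniformly in $d$, and which carry a matrix Lipschitz function whose deviation is of order $\log d$ at every point. A variant also satisfies Talagrand's transportation inequality, hence has dimension-free Gaussian concentration, and the deviation is still of order $\log d/\log\log d$. The intermediate rates do follow from a matrix version of the Lata{\l}a--Oleszkiewicz inequality.
\end{abstract}

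\maketitle

\section{Introduction}

Functional inequalities are a standard source of concentration estimates for real functions. This article is about what they imply for functions with values in matrices. Throughout, $X$ is a compact connected Riemannian manifold and $\mu$ is its normalized volume. The letters $C,c$ stand for positive absolute constants, which may change from line to line.

We begin with the scalar theory. Its two ends are the Poincar\'e inequality
\begin{equation}\label{eq:P}
\Var_\mu(f)\le C_P\int|\nabla f|^2d\mu
\end{equation}
and the logarithmic Sobolev inequality
\begin{equation}\label{eq:LS}
\Ent_\mu(f^2)\le C_{LS}\int|\nabla f|^2d\mu,
\end{equation}
where $\Ent_\mu(\rho)=\int\rho\log\rho\,d\mu-(\int\rho\,d\mu)\log(\int\rho\,d\mu)$. They give, respectively, exponential and Gaussian tails for Lipschitz functions on all the products $X^n$. Lata{\l}a and Oleszkiewicz \cite{LO} joined them by a scale of inequalities indexed by $r\in[1,2]$: for all smooth $f$ and all $\theta\in(1,2)$,
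\begin{equation}\label{eq:LO}
\int f^2d\mu-\Big(\int|f|^\theta d\mu\Big)^{2/\theta}\le C_{LO}\,(2-\theta)^{2-2/r}\int|\nabla f|^2d\mu .
\end{equation}
The corresponding tails decay like $\exp(-t^r)$. Another scale, due to Gentil, Guillin and Miclo \cite{GGM}, consists of the modified log-Sobolev inequalities
\begin{equation}\label{eq:mLS}
\Ent_\mu(f^2)\le C_{mLS}\int\max\Big\{\frac{|\nabla f|^2}{f^2},\frac{|\nabla f|^{r'}}{f^{r'}}\Big\}f^2d\mu,\qquad f>0,
\end{equation}
with $1/r+1/r'=1$. They yield the finer two-level concentration. Extending a theorem of Bobkov and Ledoux \cite{BL}, Barthe and Strzelecki \cite{BS} proved that \eqref{eq:LO} improves by itself to \eqref{eq:mLS}.

Finally, Talagrand's transportation inequality \cite{Tal} requires that, for every probability density $\rho$,
\begin{equation}\label{eq:T2}
W_2(\rho\mu,\mu)^2\le C_T\Ent_\mu(\rho),
\end{equation}
where $W_2$ is the quadratic Wasserstein distance. It follows from \eqref{eq:LS}, with $C_T=C_{LS}$, by a theorem of Otto and Villani \cite{OV}. Gozlan \cite{Goz} showed that it is equivalent to dimension-free Gaussian concentration.

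Now let $\HH_d$ be the space of Hermitian $d\times d$ matrices, with the operator norm $\|\cdot\|$. For a smooth $F\colon X\to\HH_d$ put
\[
\Gamma(F)=\sum_i(\partial_iF)^2,
\]
where $(\partial_i)$ is any orthonormal frame. We call $F$ \emph{matrix Lipschitz} if $\Gamma(F)\le I$ at every point. The next statement builds on work of Aoun, Banna and Youssef \cite{ABY}; see also \cite{GKS}.

\begin{theorem}[Huang--Tropp \cite{HT1}]\label{thm:HT}
If \eqref{eq:P} holds, then every matrix Lipschitz function $F\colon X\to\HH_d$ satisfies
\[
\int\Big\|F-\int F\,d\mu\Big\|\,d\mu\le\sqrt{C_P}\,\log(6ed).
\]
\end{theorem}

When the Ricci curvature is bounded below by a positive constant, $\log d$ can be replaced by $\sqrt{\log d}$, see \cite{HT2,JZ}. Huang and Tropp \cite[Section 1]{HT1} left open the problem of deriving the full spectrum of concentration rates from matrix functional inequalities. Their theorem shows that at the exponential end the scalar inequality already suffices. So there are two questions. Do scalar inequalities still suffice further up the scale? If they do not, which matrix inequalities do?

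A positive answer to the first question looks plausible. If the values of $F$ commute, a union bound shows that \eqref{eq:LO} gives the order $(\log d)^{1/r}$ and that \eqref{eq:T2} gives $\sqrt{\log d}$. If $F$ is a linear function of a random vector, Gaussian concentration gives $\sqrt{\log d}$ as well, by the majorizing measure theorem and the noncommutative Khintchine inequality.

\section{Main result and organization of the article}

Our main result answers the first question in the negative, for every $r<2$ and for Talagrand's inequality.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c,d_0>0$ such that the following holds for every integer $d\ge d_0$.
\begin{enumerate}[(i)]
\item There exist a manifold $X$ and a matrix Lipschitz function $F\colon X\to\HH_d$ such that, for all smooth $f\colon X\to\RR$ and all $\theta\in(1,2)$,
\begin{equation}\label{eq:almostLS}
\int f^2d\mu-\Big(\int|f|^\theta d\mu\Big)^{2/\theta}\le C(2-\theta)\log^2\Big(\frac{e}{2-\theta}\Big)\int|\nabla f|^2d\mu,
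\end{equation}
while
\[
\Big\|F(x)-\int F\,d\mu\Big\|\ge c\log d\qquad\text{for every }x\in X.
\]
\item There exist a manifold $X$ which satisfies both \eqref{eq:almostLS} and \eqref{eq:T2} with $C_T\le C$, and a matrix Lipschitz function $F\colon X\to\HH_d$, such that
\[
\Big\|F(x)-\int F\,d\mu\Big\|\ge c\,\frac{\log d}{\log\log d}\qquad\text{for every }x\in X.
\]
\end{enumerate}
\end{theorem}

Without the squared logarithm, \eqref{eq:almostLS} would be the case $r=2$ of \eqref{eq:LO}, which is equivalent to the log-Sobolev inequality. It is therefore stronger than all the other members of both scales.

\begin{corollary}\label{cor:main}
For every $r\in(1,2)$, the manifolds of Theorem \ref{thm:main} satisfy \eqref{eq:LO} and \eqref{eq:mLS} with constants depending only on $r$. Thus the order $\log d$ in Theorem \ref{thm:HT} remains optimal under these inequalities. Even together with \eqref{eq:T2}, they imply no estimate
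\begin{equation}\label{eq:tail}
\mu\Big(\Big\|F-\int F\,d\mu\Big\|\ge t\Big)\le Kd^K\exp(-t^\alpha/K),\qquad t>0,
\end{equation}
for matrix Lipschitz functions, with $\alpha>1$ and with $K$ depending only on $\alpha$, $r$ and the constants in the inequalities.
\end{corollary}

We turn to the second question. Say that $X$ satisfies the \emph{matrix Lata{\l}a--Oleszkiewicz inequality} in size $d$, with parameter $r\in[1,2]$ and constant $K$, if for all $q\in(1,2]$ and all smooth positive definite $\rho\colon X\to\HH_d$,
\begin{equation}\label{eq:mLO}
\int\tr\rho^q\,d\mu-\tr\Big(\int\rho\,d\mu\Big)^q\le K(q-1)^{1-2/r}\int\sum_i\tr\big(\partial_i\rho\;\partial_i(\rho^{q-1})\big)d\mu .
\end{equation}
For $d=1$, the substitution $\rho=f^\theta$, $q=2/\theta$ turns this into \eqref{eq:LO}, up to a factor of at most $2$ in the constant.

\begin{theorem}\label{thm:matrix}
Assume \eqref{eq:mLO}. Then for all $p\ge2$ and all smooth $F\colon X\to\HH_d$,
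\[
\Big(\int\tr\Big|F-\int F\,d\mu\Big|^pd\mu\Big)^{1/p}\le6\sqrt K\,p^{1/r}\Big(\int\tr\Gamma(F)^{p/2}d\mu\Big)^{1/p}.
\]
\end{theorem}

For a matrix Lipschitz function, the choice $p=\max\{2,\log d\}$ gives the expected order $(\log d)^{1/r}$. Comparing with Theorem \ref{thm:main}(i), we obtain the following.

\begin{corollary}\label{cor:gap}
Let $r\in(1,2)$. On the manifolds of Theorem \ref{thm:main}(i), the best constant in \eqref{eq:mLO} in size $d$ is at least $c(\log d)^{2-2/r}$, whereas in size $1$ it is bounded by a function of $r$.
\end{corollary}

Let us compare these statements with earlier work. Gao, Junge and LaRacuente \cite{GJL} derived Gaussian concentration from a matrix log-Sobolev inequality; see \cite{GJLL,Erc} for later developments. Theorem \ref{thm:matrix} is an adaptation of their transport argument. Matrix and quantum inequalities of the form \eqref{eq:mLO} were studied in \cite{Li,LiLu}. Birth and death processes are used in \cite{GJLL,JW} to show that a spectral gap alone does not give matrix entropy decay or Gaussian tails. These limitations of the spectral gap are already visible for real functions. In Theorem \ref{thm:main}(ii), by contrast, every real Lipschitz function on every power of $X$ has Gaussian tails. We do not know of an earlier example of this kind. Our examples do not decide what the scalar inequality \eqref{eq:LS} itself implies, see Remark \ref{rem:open}.

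The proof of \eqref{eq:almostLS} follows the point of view of \cite{BL,BS}. An inequality which is weaker than \eqref{eq:LS} is read as a log-Sobolev inequality for tame functions together with a cruder bound for the others, and the Poincar\'e inequality absorbs the defect created by separating the two. In \cite{BS} this is used to draw consequences from \eqref{eq:LO}. We use it in the opposite direction, to establish \eqref{eq:LO} on a space designed so that only very wild real functions can detect the slow part of the geometry.

The article is organized as follows. Section \ref{sec:prelim} describes the manifolds and the function $F$. We prove \eqref{eq:almostLS} in Section \ref{sec:LS} and Talagrand's inequality in Section \ref{sec:T2}. Theorem \ref{thm:main} and Corollary \ref{cor:main} are deduced in Section \ref{sec:proof}. The last section contains the proofs of Theorem \ref{thm:matrix} and Corollary \ref{cor:gap}.

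\section{Preliminaries: a metric on the unitary group}\label{sec:prelim}

We write $\|A\|_2$ for the Hilbert--Schmidt norm and $\langle\cdot,\cdot\rangle$ for the associated scalar product on the Lie algebra $\uu(N)$ of the unitary group $U(N)$. For a smooth function $f$ on $U(N)$, define $Df(x)\in\uu(N)$ by
\[
\langle Df(x),A\rangle=\frac{d}{dt}\Big|_{t=0}f(xe^{tA}).
\]
Integration against the Haar probability measure of a compact group is denoted by $dh$. We need the following known result.

\begin{theorem}[Meckes--Meckes \cite{MM}]\label{thm:Haar}
There is an absolute constant $C_0$ such that, for every $N$ and every smooth $f\colon U(N)\to\RR$,
\[
\Ent_{dh}(f^2)\le\frac{C_0}{N}\int\|Df\|_2^2\,dh .
\]
\end{theorem}

By \cite{OV}, for every probability density $\rho$ on $U(N)$ there is then a coupling $(x,y)$ of $dh$ and $\rho\,dh$ such that
\begin{equation}\label{eq:HaarT2}
\EE\|x-y\|_2^2\le\frac{C_0}{N}\Ent_{dh}(\rho).
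\end{equation}

Fix integers $L\ge2$ and $M\ge2$, and put
\[
N_k=M^{2L-k}\quad(0\le k\le L),\qquad n=N_0 .
\]
Choose coordinate subspaces $\CC^n=V_0\supset V_1\supset\dots\supset V_L$ with $\dim V_k=N_k$, and set $V_k=\{0\}$ for $k>L$. We call $E_k=V_k\ominus V_{k+1}$ the $k$-th \emph{level}. Let $\Pi_k$ and $Q_k$ be the orthogonal projections onto $V_k$ and $E_k$. We say that a unitary matrix is \emph{supported} on a subspace $S$ if it is the identity on $S^\perp$. The unitaries supported on $V_k$ form a group $G_k\simeq U(N_k)$, and
\[
U(n)=G_0\supset G_1\supset\dots\supset G_L\supset G_{L+1}=\{I\}.
\]

For $A\in\uu(n)$ let $A_{kk}=Q_kAQ_k$, and $A_{kl}=Q_kAQ_l+Q_lAQ_k$ if $k<l$. These are the components of $A$ in an orthogonal decomposition $\uu(n)=\bigoplus_{0\le k\le l\le L}\uu_{kl}$. Define
\begin{equation}\label{eq:metric}
a_{kl}=\frac{1}{N_k(1+l-k)^4}+\frac{1}{nL^2},\qquad |A|_*^2=\sum_{k\le l}\frac{\|A_{kl}\|_2^2}{a_{kl}} .
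\end{equation}
Let $X_{L,M}$ be the group $U(n)$ with the left-invariant Riemannian metric given by $|\cdot|_*$. Its normalized volume $\mu$ is the Haar measure, and
\[
|\nabla f|^2=\sum_{k\le l}a_{kl}\|(Df)_{kl}\|_2^2 .
\]
The matrix function that we use is
\[
F(x)=xHx^*,\qquad\text{where}\quad H=\sum_{k=0}^LkQ_k .
\]

\begin{lemma}\label{lem:F}
At every $x\in X_{L,M}$ we have $\Gamma(F)\le3I$ and $\|F(x)-\int F\,d\mu\|\ge L-1$.
\end{lemma}

\begin{proof}
The derivative of $F$ in the direction $A$ is $x[A,H]x^*$. If $A\in\uu_{kl}$, then $[A,H]^2=(l-k)^2A^*A$. Let $n_k=\dim E_k$. For $k<l$, an orthonormal basis of $\uu_{kl}$ is formed by the matrices $(e_ie_j^*-e_je_i^*)/\sqrt2$ and $\mathrm{i}(e_ie_j^*+e_je_i^*)/\sqrt2$, where $e_i\in E_k$ and $e_j\in E_l$ are coordinate vectors. The sum of $A^*A$ over this basis is $n_lQ_k+n_kQ_l$. Hence
\[
x^*\Gamma(F)(x)\,x=\sum_{k<l}a_{kl}(l-k)^2(n_lQ_k+n_kQ_l).
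\]
Since $n_k,n_l\le N_k$ for $k<l$, and $\sum_kn_k=n$, the coefficient of each $Q_j$ is at most
\[
2\sum_{m\ge1}\frac{m^2}{(1+m)^4}+1\le3 .
\]
Next, $\int F\,d\mu=(\tr H/n)I$ and $\tr H/n=\sum_{k=1}^LM^{-k}\le1$, while $L$ is an eigenvalue of $F(x)$.
\end{proof}

Here is the idea of the construction. Along the Brownian motion of $X_{L,M}$, a fixed vector $v$, seen in the moving frame as $x^*v$, wanders between the levels like a birth and death chain with a geometric stationary law. This is why $F$ behaves like an exponential variable. But for each given $v$, the event that $x^*v$ has an unusually large component in some $V_l$ has probability exponentially small in $N_L$. Real functions of moderate oscillation cannot see such events.

\section{Two logarithmic Sobolev inequalities}\label{sec:LS}

The second term of $a_{kl}$ gives $|\nabla f|^2\ge\|Df\|_2^2/(nL^2)$. By Theorem \ref{thm:Haar}, all smooth functions on $X_{L,M}$ satisfy
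\begin{equation}\label{eq:crude}
\Ent_\mu(f^2)\le C_0L^2\int|\nabla f|^2d\mu .
\end{equation}
For a large class of functions the factor $L^2$ can be removed. The proof uses a decomposition of entropy along a filtration, as in the martingale method of Lu and Yau \cite{LY}.

\begin{proposition}\label{prop:restricted}
There is an absolute constant $C_1$ such that every Lipschitz function $f\colon X_{L,M}\to(0,\infty)$ with $\sup f^2\le e^{N_L}\inf f^2$ satisfies
\[
\Ent_\mu(f^2)\le C_1\int|\nabla f|^2d\mu .
\]
\end{proposition}

We first show that a bounded change of measure does not move much of a vector to the high levels.

\begin{lemma}\label{lem:share}
Let $0\le k<l\le L$, and let $\pi$ be a probability measure on $G_{k+1}$ with density at most $e^{N_L}$. Then for every unit vector $v\in V_{k+1}$,
\[
\int|\Pi_lh^*v|^2d\pi(h)\le\frac{4N_l}{N_{k+1}} .
\]
\end{lemma}

\begin{proof}
Under the Haar measure $h^*v$ is uniform on the unit sphere of $V_{k+1}$. So $B=|\Pi_lh^*v|^2$ has the moments of a beta distribution:
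\[
\int B^j\,dh=\prod_{i=0}^{j-1}\frac{N_l+i}{N_{k+1}+i}\le N_{k+1}^{-j}\prod_{i=0}^{j-1}(N_l+i).
\]
Summing the binomial series gives $\int e^{N_{k+1}B/2}dh\le2^{N_l}$. By Jensen's inequality,
\[
\frac{N_{k+1}}2\int B\,d\pi\le\log\int e^{N_{k+1}B/2}d\pi\le N_L+N_l\log2\le2N_l .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:restricted}]
After a convolution with a smooth approximate identity, we may assume that $f$ is smooth. Let $\rho=f^2$ and
\[
\rho_k(x)=\int_{G_k}\rho(xh)\,dh,\qquad 0\le k\le L+1,
\]
so that $\rho_0=\int\rho\,d\mu$ and $\rho_{L+1}=\rho$. These functions form a martingale, and therefore
\begin{equation}\label{eq:chain}
\Ent_\mu(\rho)=\sum_{k=0}^L\int\rho_{k+1}\log\frac{\rho_{k+1}}{\rho_k}\,d\mu .
\end{equation}
The $k$-th term is the average over $x$ of the entropy of $h\mapsto\rho_{k+1}(xh)$ on $G_k$.

Let $\mm_k=\bigoplus_{l\ge k}\uu_{kl}$. This is the orthogonal complement of the Lie algebra of $G_{k+1}$ in that of $G_k$, so it is invariant under conjugation by $G_{k+1}$. Denote by $D_k$ the component of $D$ in $\mm_k$. Since $\rho_{k+1}$ is invariant under right multiplication by $G_{k+1}$, Theorem \ref{thm:Haar} applied on $G_k$ yields
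\begin{equation}\label{eq:fibre}
\int\rho_{k+1}\log\frac{\rho_{k+1}}{\rho_k}\,d\mu\le\frac{C_0}{4N_k}\int\frac{\|D_k\rho_{k+1}\|_2^2}{\rho_{k+1}}\,d\mu .
\end{equation}

Fix $x$, and $A\in\mm_k$ with $\|A\|_2=1$. Put $|\nabla\rho|_k^2=\sum_{l\ge k}a_{kl}\|(D\rho)_{kl}\|_2^2$, and let $\pi$ be the probability measure on $G_{k+1}$ with density $\rho(xh)/\rho_{k+1}(x)$. By assumption this density is at most $e^{N_L}$. We have
\[
\langle D\rho_{k+1}(x),A\rangle=\int_{G_{k+1}}\langle D\rho(xh),h^*Ah\rangle\,dh
\]
and $h^*Ah\in\mm_k$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\frac{\langle D\rho_{k+1}(x),A\rangle^2}{\rho_{k+1}(x)}\le\int_{G_{k+1}}\frac{|\nabla\rho|_k^2}{\rho}(xh)\,dh\cdot\int|h^*Ah|_*^2\,d\pi(h).
\end{equation}

Let us estimate the last integral. Set $Z=Q_kA\Pi_{k+1}$ and write $Z^*Z=\sum_i\lambda_iv_iv_i^*$, with unit vectors $v_i\in V_{k+1}$ and $\lambda_i\geq 0$. Then $\sum_i\lambda_i=\|Z\|_2^2\le1/2$. For $l>k$,
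\[
\|(h^*Ah)_{kl}\|_2^2=2\|ZhQ_l\|_2^2\le2\sum_i\lambda_i|\Pi_lh^*v_i|^2 .
\]
By Lemma \ref{lem:share}, the mean of this quantity under $\pi$ is at most $4\cdot2^{k+1-l}$. Also $\|(h^*Ah)_{kk}\|_2\le1$. Since $1/a_{kl}\le N_k(1+l-k)^4$, we obtain
\[
\int|h^*Ah|_*^2\,d\pi(h)\le\kappa N_k,\qquad\text{where}\quad\kappa=1+4\sum_{j\ge1}(1+j)^42^{1-j}.
\]

Insert this in \eqref{eq:CS}, take the supremum over $A$, and integrate in $x$. Then \eqref{eq:chain} and \eqref{eq:fibre} give
\[
\Ent_\mu(\rho)\le\frac{C_0\kappa}{4}\sum_{k=0}^L\int\frac{|\nabla\rho|_k^2}{\rho}\,d\mu=C_0\kappa\int|\nabla f|^2d\mu .\qedhere
\]
\end{proof}

The next lemma combines the two inequalities. It is valid on any manifold $X$.

\begin{lemma}\label{lem:combine}
Let $\Lambda\ge2$. Assume that \eqref{eq:LS} holds with constant $K_1$ for all Lipschitz functions, and with constant $K_2$ for positive Lipschitz functions such that $\sup f^2\le e^\Lambda\inf f^2$. Then for all Lipschitz $f$ and all $\theta=2-\varepsilon\in(1,2)$,
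\[
\int f^2d\mu-\Big(\int|f|^\theta d\mu\Big)^{2/\theta}\le\min\Big\{K_1\varepsilon,\;9K_2\varepsilon+\frac{K_1}{\Lambda-1}\Big\}\int|\nabla f|^2d\mu .
\]
\end{lemma}

\begin{proof}
We may assume that $f\ge0$ and $\int f^2d\mu=1$. Put $\mathcal E=\int|\nabla f|^2d\mu$. Applying the second assumption to $1+sf$ and letting $s\to0$, we get $\Var_\mu(f)\le K_2\mathcal E/2$. Since $0\le\int f\,d\mu\le1$,
\begin{equation}\label{eq:tight}
\int(f-1)^2d\mu=2\Big(1-\int f\,d\mu\Big)\le2\Var_\mu(f)\le K_2\mathcal E .
\end{equation}

Consider the functions
\[
\psi(t)=t^2-\frac2\theta t^\theta+\frac\varepsilon\theta,\qquad\eta(t)=t\log t-t+1,\qquad t\ge0 .
\]
Note that $0\le\eta(t)\le(t-1)^2$ and $\Ent_\mu(f^2)=\int\eta(f^2)d\mu$. By convexity $u^{2/\theta}\ge(2u-\varepsilon)/\theta$ for $u\ge0$, so the quantity to be estimated is at most $\int\psi(f)d\mu$. From $t^\theta\ge t^2(1-\varepsilon\log t)$ we get $\psi(t)\le\varepsilon\eta(t^2)$. This proves the bound $K_1\varepsilon\mathcal E$.

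For the other bound let $b=e^{\Lambda/2}$. If $t>b$, then $\psi(t)\le t^2\le\eta(t^2)/(\Lambda-1)$. Hence
\begin{equation}\label{eq:split}
\int\psi(f)\,d\mu\le\varepsilon\int_{\{f\le b\}}\eta(f^2)\,d\mu+\frac{K_1}{\Lambda-1}\mathcal E .
\end{equation}
The second assumption applies to $g=\min\{\max\{f,1\},b\}$ and gives
\[
\int\eta(g^2)\,d\mu-\eta\Big(\int g^2d\mu\Big)=\Ent_\mu(g^2)\le K_2\mathcal E .
\]
Moreover,
\[
\eta\Big(\int g^2d\mu\Big)\le\Big(\int|f^2-1|\,d\mu\Big)^2\le4\int(f-1)^2d\mu .
\]
On $\{1\le f\le b\}$ we have $f=g$, and on $\{f<1\}$ we have $\eta(f^2)\le4(f-1)^2$. Together with \eqref{eq:tight}, this shows that the integral on the right-hand side of \eqref{eq:split} is at most $9K_2\mathcal E$.
\end{proof}

\begin{proposition}\label{prop:almostLS}
All the manifolds $X_{L,M}$ satisfy \eqref{eq:almostLS} with the same absolute constant.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:combine} with $K_1=C_0L^2$, $K_2=C_1$ and $\Lambda=N_L\ge2^L$. If $\varepsilon\ge2^{-L/2}$, then $L^2/(\Lambda-1)\le2L^22^{-L/2}\varepsilon\le C\varepsilon$, and we use the second term of the minimum. If $\varepsilon<2^{-L/2}$, then $L\le C\log(1/\varepsilon)$, and we use the first one.
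\end{proof}

\section{The transportation inequality}\label{sec:T2}

The goal of this section is the following statement.

\begin{proposition}\label{prop:T2}
If $M\ge L^{10}$, then $X_{L,M}$ satisfies \eqref{eq:T2} with an absolute constant.
\end{proposition}

As in Talagrand's tensorization argument \cite{Tal}, we transport one conditional measure at a time. This moves a point by a product $g_0g_1\cdots g_L$ with $g_k\in G_k$. Performing the moves one after the other would cost a factor $L$ in \eqref{eq:T2}. We show that, up to small errors, they can be rearranged into two rounds of simultaneous moves.

Write $\ell(g)=\dist(I,g)$. By left invariance $\dist(x,xg)=\ell(g)$ and $\ell(gg')\le\ell(g)+\ell(g')$. Products are always taken with the indices increasing from left to right.

\begin{lemma}\label{lem:moves}
Let $J\subset\{0,\dots,L\}$.
\begin{enumerate}[(a)]
\item If $g_k,g_k'\in G_k$ for $k\in J$, then
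\[
\ell\Big(\prod_{k\in J}g_k\Big)\le\ell\Big(\prod_{k\in J}g_k'\Big)+CL^{5/2}\Big(\sum_{k\in J}N_k\|g_k-g_k'\|_2^2\Big)^{1/2}.
\]
\item Assume that all elements of $J$ have the same parity, and that the unitaries $u_k$, $k\in J$, are supported on mutually orthogonal subspaces $S_k\subset E_k\oplus E_{k+1}\oplus E_{k+2}$. Then
\[
\ell\Big(\prod_{k\in J}u_k\Big)^2\le C\sum_{k\in J}N_k\|u_k-I\|_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A unitary $u$ supported on $S$ can be written as $e^A$, where $A\in\uu(n)$ vanishes on $S^\perp$ and $\|A\|_2\le\frac\pi2\|u-I\|_2$. Moreover $\ell(e^A)\le|A|_*$. In view of \eqref{eq:metric},
\begin{equation}\label{eq:one}
\ell(u)\le CL^2\sqrt{N_k}\,\|u-I\|_2\qquad\text{for }u\in G_k .
\end{equation}

For (a), replace $g_k$ by $g_k'$ one index at a time. Each replacement multiplies the product on the right by $w^{-1}g_k^{-1}g_k'w$, where $w$ is the product of the factors with larger indices. Since $w\in G_k$, this element belongs to $G_k$, and its Hilbert--Schmidt distance to $I$ is $\|g_k-g_k'\|_2$. It remains to use \eqref{eq:one} and the Cauchy--Schwarz inequality.

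For (b), write $u_k=e^{A_k}$ as above. The $A_k$ commute, so the product equals $\exp(\sum_kA_k)$. For given $i\le j$, at most two of the $A_k$ have a nonzero component in $\uu_{ij}$. Hence
\[
\Big|\sum_kA_k\Big|_*^2\le2\sum_k|A_k|_*^2\le2\cdot3^4\sum_kN_k\|A_k\|_2^2 .\qedhere
\]
\end{proof}

We denote by $P_W$ the orthogonal projection onto a subspace $W$.

\begin{lemma}\label{lem:cut}
Let $u$ be a unitary supported on $S$ and let $W\subset S$ be a subspace. There is a unitary $u'$ supported on $S\ominus W$ such that
\[
\|u-u'\|_2\le4\|(u-I)P_W\|_2 .
\]
In particular $\|u'-I\|_2\le5\|u-I\|_2$.
\end{lemma}

\begin{proof}
Let $P=P_W$ and $T=P+(I-P)u(I-P)$. Then
\[
u-T=(u-I)P+P(u-I)(I-P).
\]
Since $u-I$ is normal, $\|P(u-I)\|_2=\|(u-I)P\|_2$, and so $\|u-T\|_2\le2\|(u-I)P\|_2$. The matrix $T$ preserves $S\ominus W$ and is the identity on its orthogonal complement. It therefore has a polar decomposition $T=u'|T|$ with $u'$ unitary and supported on $S\ominus W$. A unitary polar factor is a nearest unitary matrix in the Hilbert--Schmidt norm \cite{FH}. Thus $\|T-u'\|_2\le\|T-u\|_2$, and the claim follows.
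\end{proof}

\begin{lemma}\label{lem:rounds}
Let $M\ge L^{10}$ and $g_k\in G_k$ for $0\le k\le L$. Put
\[
s_k=N_k\|g_k-I\|_2^2,\qquad\sigma_k=N_k\|(g_k-I)\Pi_{k+2}\|_2^2 .
\]
Then
\[
\ell(g_0g_1\cdots g_L)^2\le C\sum_{k=0}^L(s_k+L^5\sigma_k).
\]
\end{lemma}

\begin{proof}
We first make each factor act on two consecutive levels. Lemma \ref{lem:cut}, with $S=V_k$ and $W=V_{k+2}$, gives a unitary $b_k$ supported on $E_k\oplus E_{k+1}$ such that
\[
N_k\|g_k-b_k\|_2^2\le16\sigma_k,\qquad N_k\|b_k-I\|_2^2\le25s_k .
\]
By Lemma \ref{lem:moves}(a), it suffices to prove that $\ell(b_0\cdots b_L)^2\le C\sum_ks_k$. We set $b_k=I$ and $s_k=0$ for $k\notin\{0,\dots,L\}$.

For even $k$ let $u_k=b_{k+1}^{-1}b_kb_{k+1}$. This unitary is supported on $E_k\oplus E_{k+1}\oplus E_{k+2}$, so it commutes with $b_j$ for $j\ge k+3$. Since $b_kb_{k+1}=b_{k+1}u_k$, we have
\[
b_0b_1\cdots b_L=(b_1b_3b_5\cdots)(u_0u_2u_4\cdots).
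\]
Lemma \ref{lem:moves}(b) applies to the first product and bounds its squared length by $C\sum_ks_k$. In the second product the supports overlap on the even levels. We are going to split each of these levels between the two factors that act on it.

Let $\tau=M^{-3/4}$. For even $k$, the singular value decomposition gives $b_k-I=Y_k+Z_k$ with
\[
\rank Y_k\le\tau^{-2}\|b_k-I\|_2^2,\qquad\|Z_k\|\le\tau .
\]
Define
\[
W_{k+2}'=\{v\in E_{k+2}:\ Y_k(b_{k+1}-I)v=0\},\qquad W_{k+2}=E_{k+2}\ominus W_{k+2}',
\]
and also $W_0'=E_0$, $W_0=\{0\}$. Then $\dim W_{k+2}\le\rank Y_k$. Since $\|u_k-I\|\le2$,
\begin{equation}\label{eq:low}
\|(u_k-I)P_{W_k}\|_2^2\le4\dim W_k\le4\tau^{-2}\|b_{k-2}-I\|_2^2 .
\end{equation}
If $v\in W_{k+2}'$, then $(b_k-I)v=0$, and therefore
\[
(u_k-I)v=b_{k+1}^{-1}(b_k-I)(b_{k+1}-I)v=b_{k+1}^{-1}Z_k(b_{k+1}-I)v .
\]
It follows that
\begin{equation}\label{eq:high}
\|(u_k-I)P_{W_{k+2}'}\|_2^2\le\tau^2\|b_{k+1}-I\|_2^2 .
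\end{equation}

Apply Lemma \ref{lem:cut} to $u_k$ with $W=W_k\oplus W_{k+2}'$. We obtain unitaries $u_k'$ supported on the subspaces $W_k'\oplus E_{k+1}\oplus W_{k+2}$, which are mutually orthogonal. By \eqref{eq:low} and \eqref{eq:high},
\[
N_k\|u_k-u_k'\|_2^2\le C\big(\tau^{-2}M^{-2}s_{k-2}+\tau^2Ms_{k+1}\big)=CM^{-1/2}(s_{k-2}+s_{k+1}).
\]
Moreover $\|u_k'-I\|_2\le5\|u_k-I\|_2=5\|b_k-I\|_2$. The two parts of Lemma \ref{lem:moves} now give
\[
\ell(u_0u_2u_4\cdots)^2\le C(1+L^5M^{-1/2})\sum_ks_k .
\]
Since $L^5M^{-1/2}\le1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T2}]
Let $\rho$ be a probability density with finite entropy, and define $\rho_k$ as in the proof of Proposition \ref{prop:restricted}. Let $\delta_k$ be the $k$-th term of \eqref{eq:chain}, so that $\sum_k\delta_k=\Ent_\mu(\rho)$.

The measures $\rho_k\mu$ and $\rho_{k+1}\mu$ have the same image in $U(n)/G_k$. On a coset $xG_k$, the conditional law of the first one is the Haar measure, and that of the second one has density $\rho_{k+1}/\rho_k$. Use \eqref{eq:HaarT2} on each coset, with a measurable choice of optimal couplings \cite[Corollary 5.22]{Vil}. We get a coupling $(x,xg)$ of $\rho_k\mu$ and $\rho_{k+1}\mu$ such that $g\in G_k$ and
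\[
N_k\EE\|g-I\|_2^2\le C_0\delta_k .
\]

Both measures are invariant under right multiplication by $G_{k+1}$. So if $h$ is an independent Haar element of $G_{k+1}$, then $(xh,xgh)$ is another coupling. Its increment is $g_k=h^*gh\in G_k$. Since $\EE h\Pi_{k+2}h^*\le M^{-1}I$, the quantities of Lemma \ref{lem:rounds} satisfy
\[
\EE s_k\le C_0\delta_k,\qquad\EE\sigma_k\le M^{-1}\EE s_k .
\]

Gluing these couplings, we obtain random points $x_0,\dots,x_{L+1}$ with $x_{k+1}=x_kg_k$, where $x_0$ has law $\mu$ and $x_{L+1}$ has law $\rho\mu$. By Lemma \ref{lem:rounds},
\[
W_2(\rho\mu,\mu)^2\le\EE\ell(g_0\cdots g_L)^2\le C(1+L^5M^{-1})\sum_k\delta_k\le C\Ent_\mu(\rho).\qedhere
\]
\end{proof}

\section{Proof of the main result and its corollary}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), take $M=2$ and the largest $L$ such that $n=4^L\le d$. Then $L-1\ge c\log d$ if $d$ is large enough. For (ii), take $M=L^{10}$ and the largest $L$ such that $n=L^{20L}\le d$. Then $L-1\ge c\log d/\log\log d$ if $d$ is large enough.

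In both cases let $X=X_{L,M}$. Inequality \eqref{eq:almostLS} holds by Proposition \ref{prop:almostLS}, and in the second case \eqref{eq:T2} holds by Proposition \ref{prop:T2}. By Lemma \ref{lem:F}, the function $F/\sqrt3$, completed by a zero block of size $d-n$, has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $r<2$ we have $2-2/r<1$. So $\varepsilon\log^2(e/\varepsilon)\le C(r)\varepsilon^{2-2/r}$ on $(0,1)$, and \eqref{eq:almostLS} implies \eqref{eq:LO}.

Theorem 2.1 of \cite{BS} states that if $r\in(1,2)$ and a probability measure on $\RR^m$, possibly singular, satisfies \eqref{eq:LO}, then it satisfies \eqref{eq:mLS} with a constant depending only on $r$ and $C_{LO}$. Embed $X$ isometrically in some $\RR^m$ by Nash's theorem \cite{Nash}. The Euclidean gradient is at least as long as the intrinsic one, so $\mu$ satisfies \eqref{eq:LO} as a measure on $\RR^m$, hence also \eqref{eq:mLS}. Every smooth positive function on $X$ has a smooth positive extension whose normal derivatives vanish along $X$. Thus \eqref{eq:mLS} holds on $X$.

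The optimality of $\log d$ now follows from Theorem \ref{thm:main}(i). Finally, test \eqref{eq:tail} on the examples of Theorem \ref{thm:main}(ii) with $t=c\log d/\log\log d$. The left-hand side equals $1$, while the right-hand side tends to $0$ as $d\to\infty$.
\end{proof}

\begin{remark}
The same embedding gives a probability measure on a Euclidean space which satisfies \eqref{eq:almostLS}, and a smooth extension of $F$ with $\Gamma(F)\le I$ on the support of the measure. This is the hypothesis on $F$ used in \cite{HT1}. We do not claim that the bound on $\Gamma(F)$ holds outside the support.
\end{remark}

\section{On matrix-valued inequalities}\label{sec:matrix}

The following argument goes back to Otto and Villani \cite{OV}, and to \cite{GJL} in the matrix setting.

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Let $q=p/(p-1)\in(1,2]$ and $v=(\int\tr\Gamma(F)^{p/2}d\mu)^{1/p}$. Take a smooth positive definite $\rho$ with $\int\tr\rho^q\,d\mu\le1$, and let $\rho_t$ be its evolution under the heat semigroup of $X$. Put
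\[
\Phi(t)=\int\tr\rho_t^q\,d\mu-\tr\Big(\int\rho\,d\mu\Big)^q,\qquad J(t)=\int\sum_i\tr\big(\partial_i\rho_t\;\partial_i(\rho_t^{q-1})\big)d\mu .
\]
Then $\Phi'=-qJ$ and $0\le\Phi(0)\le1$. By \eqref{eq:mLO}, $\Phi\le\kappa J$ with $\kappa=K(q-1)^{1-2/r}$. As long as $\Phi>0$, this gives $\sqrt J\le-2\sqrt\kappa\,(\sqrt\Phi)'$. If $\Phi$ reaches $0$, then $J=0$ from that time on. Hence
\begin{equation}\label{eq:length}
\int_0^\infty\sqrt{J(t)}\,dt\le2\sqrt\kappa .
\end{equation}

At a given point, work in an eigenbasis of $\rho_t$, with eigenvalues $\lambda_a$. The integrand of $J$ is
\[
\sum_{i,a,b}|(\partial_i\rho_t)_{ab}|^2\,\frac{\lambda_a^{q-1}-\lambda_b^{q-1}}{\lambda_a-\lambda_b}\ge(q-1)\sum_{i,a,b}\frac{|(\partial_i\rho_t)_{ab}|^2}{\lambda_a^{2-q}+\lambda_b^{2-q}},
\]
where the quotient is a derivative if $\lambda_a=\lambda_b$, and the inequality comes from the mean value theorem. On the other hand,
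\[
\sum_{i,a,b}|(\partial_iF)_{ab}|^2(\lambda_a^{2-q}+\lambda_b^{2-q})=2\tr\big(\rho_t^{2-q}\,\Gamma(F)\big).
\]
Since $(2-q)/q+2/p=1$ and $\int\tr\rho_t^q\,d\mu\le1$, H\"older's inequality bounds the integral of the last expression by $2v^2$. By the Cauchy--Schwarz inequality,
\[
\Big|\int\sum_i\tr(\partial_i\rho_t\,\partial_iF)\,d\mu\Big|\le v\sqrt{\frac{2J(t)}{q-1}} .
\]
We integrate in $t$, using that $\rho_t\to\int\rho\,d\mu$. With \eqref{eq:length} and $1/(q-1)\le p$, we get
\[
\Big|\int\tr\rho\Big(F-\int F\,d\mu\Big)d\mu\Big|=\Big|\int_0^\infty\!\!\int\sum_i\tr(\partial_i\rho_t\,\partial_iF)\,d\mu\,dt\Big|\le2\sqrt{2K}\,p^{1/r}v .
\]
By duality and density, the right-hand side bounds the $L^p$ norms of both the positive and the negative part of $F-\int F\,d\mu$. The theorem follows because $4\sqrt2\le6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Apply Theorem \ref{thm:matrix} with $p=\log d$ to the function of Theorem \ref{thm:main}(i). This gives $c\log d\le6e\sqrt K(\log d)^{1/r}$. The statement in size $1$ is contained in Corollary \ref{cor:main}.
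\end{proof}

\begin{remark}\label{rem:open}
Two points are not settled here. First, we do not know whether the factor $\log\log d$ in Theorem \ref{thm:main}(ii) can be removed. It comes only from the condition $M\ge L^{10}$ in Lemma \ref{lem:rounds}. Second, our only bound on the log-Sobolev constant of $X_{L,M}$ is \eqref{eq:crude}, so these manifolds do not show whether \eqref{eq:LS} implies the order $\sqrt{\log d}$. They do show that a proof of this implication cannot go through Talagrand's inequality alone, nor through \eqref{eq:almostLS}.
\end{remark}

\end{document}
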